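\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Tc}{\mathcal T}
\newcommand{\wh}{\widehat}
\newcommand{\e}{\varepsilon}
\newcommand{\TS}{T\Sb^{n-1}}

\begin{document}

\title[Reshetnyak formulas of real order]{Reshetnyak formulas of arbitrary real order for the ray transform of symmetric tensor fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every real $r$, we obtain in closed form the $r$th order Reshetnyak formula for the ray transform of rank $m$ symmetric tensor fields on $\R^n$, $n\ge3$. We identify the norm in the formula for all $r$; it is equivalent to the standard Sobolev norm exactly when $r>-1/2$. We find the best constant in the stability estimate for $0\le r\le1$ and the norm of the ray transform for $-1/2<r<0$. For integer $r$, we determine which of the operators $A^{(m,r,l)}$ of Krishnan and Sharafutdinov are non-negative and prove their conjecture on the first order formula.
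\end{abstract}

\maketitle

\section{Introduction}

A Reshetnyak formula equates a Sobolev norm of a function or tensor field with a Sobolev norm of its Radon or ray transform. It is the most precise form of a stability estimate in tomography. The order $r$ of the formula is the number of angular derivatives measured by the norms.

For the ray transform of symmetric tensor fields, Krishnan and Sharafutdinov \cite{KS1} proved such formulas for integer $r\ge0$. Their norm of a tensor field is produced by a recursive algorithm. This leaves three problems: (i) to find a closed formula valid for all real $r$, (ii) to compare the resulting norm with the standard Sobolev norms, and (iii) to decide whether the operators produced by the algorithm are self-adjoint and non-negative. These problems are the subject of this paper.

\section{Summary of prior results}

We first fix the notation, which follows \cite{KS1}, and then describe what is known and what is new. Numbers of statements and formulas in \cite{KS1} refer to the arXiv version.

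\subsection{The ray transform}
Oriented lines in $\R^n$ correspond to points of $\TS=\{(x,\xi)\mid |\xi|=1,\ \langle x,\xi\rangle=0\}$. The ray transform of a Schwartz class symmetric tensor field $f\in\Sc(\R^n;S^m\R^n)$ is the function $If\in\Sc(\TS)$ given by
\[
If(x,\xi)=\int_{-\infty}^\infty\langle f(x+\tau\xi),\xi^m\rangle\,d\tau,\qquad
\langle f,\xi^m\rangle=f_{i_1\dots i_m}\xi^{i_1}\dots\xi^{i_m}.
\]
A hat denotes the unitary Fourier transform, taken over $\R^n$ for $f$ and over $\xi^\perp$ for functions on $\TS$. The slice theorem \cite{Sh1} reads
\begin{equation}\label{slice}
\wh{If}(y,\xi)=(2\pi)^{1/2}\langle\wh f(y),\xi^m\rangle .
\end{equation}
Let $\Sc_{sol}(\R^n;S^m\R^n)$ be the subspace of solenoidal fields, i.e., of fields satisfying $y^p\wh f_{pi_2\dots i_m}(y)=0$. For such $f$ and $\rho>0$,
\[
\wh f_\rho(\omega)=\wh f(\rho\omega)\qquad(\omega\in\Sb^{n-1})
\]
is a symmetric tensor field on the unit sphere.

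For real $s$ and $t>-(n-1)/2$, put
\[
(\varphi,\psi)_{H^s_t(\TS)}=\frac{1}{2\pi|\Sb^{n-2}|}\int_{\Sb^{n-1}}\int_{\xi^\perp}|y|^{2t}(1+|y|^2)^{s-t}\,\wh\varphi\,\overline{\wh\psi}\,dy\,d\xi .
\]
The vector fields
$\Xi_i=\partial_{\xi^i}-x_i\xi^p\partial_{x^p}-\xi_i\xi^p\partial_{\xi^p}$
are tangent to $\TS$ and commute with the Fourier transform \cite[Lemma 4.4]{KMSS}. With $\Delta_\xi=-\sum_i\Xi_i^2$, the norm of integer order $r\ge0$ is
\begin{equation}\label{oldnorm}
\|\varphi\|^2_{H^{(r,s)}_t(\TS)}=\big((1+\Delta_\xi)^r\varphi,\varphi\big)_{H^s_t(\TS)} .
\end{equation}

\subsection{Reshetnyak formulas}
For the Radon transform, Sharafutdinov \cite{Sh5} proved Reshetnyak formulas of all real orders. For the ray transform he obtained the zeroth order formula \cite{Sh1,Sh3} and, for functions, a first order formula \cite{Sh4}. The closest predecessor of our work is the following theorem.

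\begin{theorem}\cite[Theorem 5.1]{KS1}\label{KS}
For every integer $r\ge0$, there are recursively defined differential operators $A^{(m,r,l)}$ of order $2l$ on $\Sb^{n-1}$ such that
\[
\|If\|^2_{H^{(r,s+1/2)}_{t+1/2}(\TS)}=\sum_{l=0}^r\int_0^\infty\rho^{2t+n-1}(1+\rho^2)^{s-t}\big(A^{(m,r,l)}\wh f_\rho,\wh f_\rho\big)_{L^2(\Sb^{n-1})}\,d\rho
\]
for all real $s$, $t>-n/2$ and $f\in\Sc_{sol}(\R^n;S^m\R^n)$.
\end{theorem}

The formula in \cite{KS1} has an additional factor $\rho^{2l}$, which belongs with derivatives taken on the sphere of radius $\rho$. We refer all operators to the unit sphere.

Theorem \ref{KS} is applied to range characterization in \cite{KS2}. The restriction to integer $r$ is attributed in \cite{KS1} to the non-ellipticity of $\Delta_\xi$. For $n=2$, formulas of all real orders were obtained by Agrawal, Krishnan and Sharafutdinov \cite{AKS}, who also point out the difficulty of interpreting the spaces of tensor fields defined in \cite{KS1}.

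We assume $n\ge3$ throughout. For every rank $m$, we obtain:
\begin{enumerate}
\item a closed Reshetnyak formula of every real order (Theorem \ref{main});
\item a description of its norm in standard terms for every real order (Theorem \ref{structure}), and hence all pairs of orders for which continuity and stability estimates hold (Corollary \ref{orders});
\item the best constant in the stability estimate for $0\le r\le1$ and in the continuity estimate for $-1/2<r<0$ (Theorem \ref{best});
\item the complete list of non-negative operators among the $A^{(m,r,l)}$ (Theorem \ref{sign}). This proves \cite[Conjecture 6.1]{KS1} and disproves the expectation, expressed in \cite[Section 5]{KS1}, that all of them are non-negative.
\end{enumerate}

The paper is organized as follows. In Section 3, we define real powers of $1+\Delta_\xi$. In Section 4, we reduce $\Delta_\xi$ to finite tridiagonal matrices and diagonalize them. The main results are proved in Section 5. Section 6 deals with best constants and Section 7 with integer orders.

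\section{The spaces $H^{(r,s)}_t(\TS)$ for real $r$}

The lack of ellipticity is harmless because $\Delta_\xi$ commutes with an elliptic operator on a compact manifold. This is the Stiefel manifold
\[
V=\{(\omega,\xi)\in\Sb^{n-1}\times\Sb^{n-1}\mid\langle\omega,\xi\rangle=0\};
\]
see \cite{Ge} for harmonic analysis on it. We give $V$ the measure $d\omega\,d\sigma(\xi)$, where $\sigma$ always denotes the invariant probability measure on an $(n-2)$-sphere. This measure is $O(n)$-invariant, hence symmetric in $\omega$ and $\xi$. For a function $\varphi$ on $\TS$, let $\varphi_\rho(\omega,\xi)=\varphi(\rho\omega,\xi)$.

Regard $O(n)$ as the set of orthonormal frames $(v_1,\dots,v_n)$, and functions on $V$ as functions of $(\omega,\xi)=(v_1,v_2)$. For $i\ne k$, let $E_{ik}$ be the left-invariant vector field with $E_{ik}v_i=v_k$, $E_{ik}v_k=-v_i$, and $E_{ik}v_p=0$ for other $p$. The operators
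\[
X=E_{12},\qquad L=-\sum_{k\ge3}E_{2k}^2,\qquad L'=-\sum_{k\ge3}E_{1k}^2,\qquad \Cc=L+L'-X^2
\]
commute with the right action of $O(n-2)$ and so act on $C^\infty(V)$. If $V$ is viewed as the unit tangent bundle of the $\omega$-sphere, then $X$ is the geodesic vector field, $X^*=-X$, and $L$ is the Laplacian of the fibers. The operator $\Cc$ is the restriction of the bi-invariant Laplacian $-\sum_{i<k}E_{ik}^2$. Therefore it commutes with $X$ and $L$, and $L^2(V)$ is the orthogonal sum of its finite-dimensional eigenspaces.

\begin{lemma}\label{basic}
For $\varphi\in C^\infty(\TS)$ and $\rho>0$, we have $(\Delta_\xi\varphi)_\rho=(L-X^2)\varphi_\rho$. Moreover,
\begin{equation}\label{comm}
X^2L-2XLX+LX^2=2(\Cc+X^2-2L).
\end{equation}
\end{lemma}

\begin{proof}
Applying both sides to $x=\rho v_1$ and $\xi=v_2$, we see that $\Xi_i=\sum_{k\ne2}v_k^iE_{2k}$. Since $\langle v_k,E_{2k}v_p\rangle=0$ for $k,p\ne2$, it follows that $\sum_i\Xi_i^2=\sum_{k\ne2}E_{2k}^2=X^2-L$. Next, $[X,E_{2k}]=-E_{1k}$ and $[X,E_{1k}]=E_{2k}$ for $k\ge3$. Hence $[X,[X,L]]=2(L'-L)$, which is \eqref{comm}.
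\end{proof}

We write $\Delta_\xi=L-X^2$ on $V$ as well. This symmetric operator preserves the eigenspaces of $\Cc$ and satisfies
\begin{equation}\label{leC}
0\le\Delta_\xi\le\Cc .
\end{equation}
Thus $(1+\Delta_\xi)^r$ is defined on $C^\infty(V)$ for every real $r$. Put
\[
\|\phi\|_r^2=\big((1+\Delta_\xi)^r\phi,\phi\big)_{L^2(V)} .
\]

\begin{definition}
For real $r,s$ and $t>-(n-1)/2$, the Hilbert space $H^{(r,s)}_t(\TS)$ is the completion of $\Sc(\TS)$ in the norm
\begin{equation}\label{newnorm}
\|\varphi\|^2_{H^{(r,s)}_t(\TS)}=\frac1{2\pi}\int_0^\infty\rho^{2t+n-2}(1+\rho^2)^{s-t}\|\wh\varphi_\rho\|_r^2\,d\rho .
\end{equation}
\end{definition}

For integer $r\ge0$, this is \eqref{oldnorm} written in polar coordinates on $\xi^\perp$. The norm increases with $r$, so it is finite on $\Sc(\TS)$ for every $r$.

\section{Tensor fields on the sphere}

\subsection{Passage to functions on $V$}
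To a rank $m$ symmetric tensor field $g$ on $\Sb^{n-1}$ we assign the function $\Phi g(\omega,\xi)=\langle g(\omega),\xi^m\rangle$ on $V$. Let $i$ be symmetric multiplication by the metric, $j$ the trace, and $d$ the symmetrized covariant derivative. Then
\begin{equation}\label{dict}
\Phi(ig)=\Phi g,\qquad \Phi(dg)=X\Phi g,\qquad L\Phi g=\ell_m\Phi g-m(m-1)\Phi(jg),
\end{equation}
where $\ell_k=k(k+n-3)$. Let $\Omega_k\subset C^\infty(V)$ be the eigenspace of $L$ with eigenvalue $\ell_k$. The map $\Phi$ sends rank $m$ fields bijectively onto $\Omega_m\oplus\Omega_{m-2}\oplus\cdots$, and trace-free ones onto $\Omega_m$. If $\Phi g=\sum\phi_k$ with $\phi_k\in\Omega_k$, then at every point $\omega$
\begin{equation}\label{beta}
|g|^2=\sum_k\frac1{\beta_k}\int|\phi_k|^2\,d\sigma,\qquad
\beta_k=\frac{m!}{2^m\,(\frac{m-k}2)!\,(\frac{n-1}2)_{(m+k)/2}},
\end{equation}
where $(z)_p=z(z+1)\cdots(z+p-1)$. Indeed, $m!|g|^2$ is the squared Fischer norm $\sum\alpha!|P_\alpha|^2$ of the polynomial $\sum P_\alpha\xi^\alpha=\langle g,\xi^m\rangle$ in $n-1$ variables. Its components $|\xi|^{2p}H$, with $H$ harmonic of degree $k=m-2p$, are Fischer orthogonal and have squared norms $2^mp!(\frac{n-1}2)_{k+p}\int|H|^2d\sigma$.

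Through $\Phi$, the operator $\Cc$ acts on tensor fields, where it is the Lichnerowicz Laplacian. The \emph{standard norms} are
\begin{equation}\label{standard}
\|g\|_{H^r}^2=\big((1+\Cc)^rg,g\big)_{L^2},\qquad
\|f\|^2_{H^{(r,s)}_t}=\int_0^\infty\rho^{2t+n-1}(1+\rho^2)^{s-t}\|\wh f_\rho\|^2_{H^r}\,d\rho .
\end{equation}
For $m=0$, the second one is exactly the norm used for the Radon transform in \cite{Sh5}. For any $m$, it is equivalent to that norm applied to the Cartesian components of $f$, since tensors tangent to the sphere form a smooth subbundle of a trivial bundle.

Let $\Tc_b$ be the space of smooth trace-free and divergence-free symmetric fields of rank $b$ on $\Sb^{n-1}$. For fixed $b$, we use the abbreviations
\[
\nu=b+\frac{n-3}2,\qquad t_q=q(q+2\nu)=\ell_{b+q}-\ell_b,\qquad \mu_q=q(q+2\nu+1).
\]
For $\nu=0$, all formulas below are understood as limits as $\nu\downarrow0$.

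We need the following classical facts \cite{Hi,HT}. If $n=3$ and $b\ge2$, then $\Tc_b=0$. In all other cases, the eigenvalues of $\nabla^*\nabla=\Cc-\ell_b$ on $\Tc_b$ are precisely $(b+N)(b+N+n-2)-b$, $N=0,1,\dots$. We denote the eigenspaces by $\Tc_{b,N}$. On $\Tc_{b,N}$, the operator $\Cc$ equals
\[
c_{b,N}=2\ell_b+\mu_N .
\]

\subsection{Ladders}
By \eqref{dict} and skew-symmetry, $X=X_++X_-$, where $X_\pm:\Omega_k\to\Omega_{k\pm1}$ and $X_-=-X_+^*$. This splitting is due to Guillemin and Kazhdan \cite{GK}. Since the divergence is adjoint to $-d$, formulas \eqref{dict} and \eqref{beta} show that the kernel of $X_-$ in $\Omega_b$ is $\Phi\Tc_b$. Define non-negative numbers $\gamma_q$ and $a_q$ by $\gamma_{-1}=a_{-1}=0$ and
\begin{equation}\label{aq}
\gamma_q^2=\frac{(q+1)(q+2\nu)}{4(q+\nu)(q+\nu+1)}\quad(q\ge0),\qquad a_q^2=\gamma_q^2(\mu_N-\mu_q)\quad(0\le q\le N).
\end{equation}
The next statement is known in other normalizations, see \cite[Section 5]{HT}. We include a short proof.

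\begin{proposition}\label{ladder}
Let $h\in\Tc_{b,N}$ and $\|\Phi h\|_0=1$. There are unit vectors $e_q=e_q(h)\in\Omega_{b+q}$, $0\le q\le N$, such that $e_0=\Phi h$ and
\begin{equation}\label{Xe}
Xe_q=a_qe_{q+1}-a_{q-1}e_{q-1},\qquad \Cc e_q=c_{b,N}e_q .
\end{equation}
Choose bases $\mathcal B_{b,N}$ of the spaces $\Tc_{b,N}$ whose images under $\Phi$ are orthonormal. Then all the $e_q(h)$, $h\in\bigcup\mathcal B_{b,N}$, form an orthonormal basis of $L^2(V)$.
\end{proposition}

\begin{proof}
The part of \eqref{comm} that maps $\Omega_k$ to itself is
\[
-(2k+n-1)X_-X_++(2k+n-5)X_+X_-=\Cc-2\ell_k .
\]
The numbers \eqref{aq} satisfy the corresponding relation with $k=b+q$,
\[
2(q+\nu+1)a_q^2-2(q+\nu-1)a_{q-1}^2=\mu_N-2t_q .
\]
Suppose $e_q$ is constructed and $-X_+X_-e_q=a_{q-1}^2e_q$, as is the case for $q=0$. The two relations give $-X_-X_+e_q=a_q^2e_q$. If $q<N$, put $e_{q+1}=X_+e_q/a_q$ and continue. If $q=N$, we get $X_+e_N=0$. This proves \eqref{Xe}. Orthogonality follows from $X_+^*=-X_-$ by induction on $q$. Completeness follows by induction on $k$, because $\Omega_k=\ker X_-\oplus X_+\Omega_{k-1}$ within each eigenspace of $\Cc$.
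\end{proof}

We call the span of $e_0,\dots,e_N$ a \emph{ladder of type $(b,N)$}. On a ladder,
\begin{equation}\label{Jacobi}
\Delta_\xi e_q=-a_qa_{q+1}e_{q+2}+(\ell_{b+q}+a_q^2+a_{q-1}^2)e_q-a_{q-2}a_{q-1}e_{q-2},
\end{equation}
where terms with indices outside $[0,N]$ are omitted.

\subsection{Diagonalization of $\Delta_\xi$}
Racah polynomials commonly appear as transition coefficients between bases adapted to two chains of subalgebras, see the survey \cite{DIVV}. They do so here. Fix a parity $\e\in\{0,1\}$ with $\e\le N$, and let $M=[(N-\e)/2]$. For $0\le k,p\le M$, write $k'=N-\e-2k$, $q=2p+\e$, and define
\begin{align}
\lambda_k&=\ell_b+N+(2k+\e)(2N+2\nu-2k-\e),\label{lam}\\
w_k&=\frac{2^{2\e+1}(N-\e)!}{B(\e+\frac12,\nu+\frac12)\,\Gamma(N+\e+2\nu+1)}\notag\\
&\qquad\times\frac{\Gamma(k+\e+\frac12)\,\Gamma(N+\nu-k+\frac12)}{k!\,\Gamma(N+\nu-k+1-\e)}\cdot
\frac{(k'+\nu)\Gamma(k'+2\nu)}{k'!},\label{w}\\
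R_p(k)&={}_4F_3\left(\begin{matrix}-p,\ p+\e+\nu,\ -k,\ k+\e-N-\nu\\ \e+\frac12,\ \frac{\e-N}2,\ \frac{\e-N+1}2\end{matrix};1\right).\label{R}
\end{align}
Here $B$ is the beta function, and the series stops at the term of index $\min(p,k)$. Finally, put $\tau_p=\prod_{l<p}(A_l/C_{l+1})^{1/2}$, where $C_0=0$ and
\begin{align*}
A_p&=\frac{(p+\e+\frac12)(p+\e+\nu)}{(q+\nu)(q+\nu+1)}\,(N-q)(N-q-1),\\
C_p&=\frac{p(p+\nu-\frac12)}{(q+\nu-1)(q+\nu)}\,(N+q+2\nu)(N+q+2\nu-1).
\end{align*}

\begin{proposition}\label{Racah}
On a ladder of type $(b,N)$, for every real $r$ and all complex $c_p$,
\begin{equation}\label{spectral}
\Big\|\sum_{p=0}^Mc_pe_{2p+\e}\Big\|_r^2=\sum_{k=0}^Mw_k(1+\lambda_k)^r\Big|\sum_{p=0}^Mc_p\tau_pR_p(k)\Big|^2 .
\end{equation}
\end{proposition}

\begin{proof}
This is a statement about the matrix \eqref{Jacobi}, so by continuity we may assume $\nu>0$. The $R_p$ are the Racah polynomials \cite[Section 9.2]{KLS} with parameters
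\[
(\alpha,\beta,\gamma,\delta)=\Big(\e-\frac12,\ \nu-\frac12,\ \frac{\e-N}2-1,\ \frac{\e-N}2-\nu\Big).
\]
Their recurrence relation, multiplied by $-4$, is
\[
(\lambda_k-\lambda_0)R_p=-A_pR_{p+1}+(A_p+C_p)R_p-C_pR_{p-1}.
\]
Since $\mu_N-\mu_q=(N-q)(N+q+2\nu+1)$, comparison of factors gives $A_pC_{p+1}=a_q^2a_{q+1}^2$. The fractions in $A_p$ and $C_p$ are equal to $\gamma_q^2+\frac\e{2(q+\nu)}$ and $\gamma_{q-1}^2-\frac\e{2(q+\nu)}$. Hence $a_q^2+a_{q-1}^2-A_p-C_p$ equals
\[
\frac{(q+1)(q+2\nu)(N-q)-q(q+2\nu-1)(N+q+2\nu)}{2(q+\nu)}+\e(2N+2\nu-1)=\lambda_0-\ell_{b+q}.
\]
Thus the map $e_{2p+\e}\mapsto\tau_pR_p$ carries \eqref{Jacobi} into multiplication by $\lambda_k$.

It remains to check that the $\tau_pR_p$ are orthonormal for the weight $w$. Put $z=\e-N-\nu$ and $z_1=\e+\frac12$, and let $z_2,z_3$ be the numbers $\frac{\e-N}2,\frac{\e-N+1}2$, ordered so that $z_3=-M$. By \eqref{w},
\[
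\frac{w_k}{w_0}=\frac{z+2k}{z}\,\frac{(z)_k}{k!}\prod_{l=1}^3\frac{(z_l)_k}{(1+z-z_l)_k},
\]
which is the orthogonality weight of the Racah polynomials. By Dougall's ${}_5F_4$ sum,
\[
\sum_{k=0}^M\frac{w_k}{w_0}=\frac{(1+z)_M(1+z-z_1-z_2)_M}{(1+z-z_1)_M(1+z-z_2)_M},
\]
and the duplication formula for $\Gamma$ turns the right-hand side into $1/w_0$. So $R_0=1$ has norm one. The orthogonal functions $\tau_pR_p$ satisfy a symmetric three-term recurrence with non-zero off-diagonal coefficients, and therefore have equal norms.
\end{proof}

\section{Reshetnyak formulas of real order}

Fix the rank $m$. For $0\le b\le m$, let $\e\in\{0,1\}$ be the parity of $m-b$. Given $h\in\mathcal B_{b,N}$ and $q=2p+\e\le\min(N,m-b)$, let $Y_{h,p}$ be the rank $m$ field with $\Phi Y_{h,p}=\beta_{b+q}^{1/2}e_q(h)$. Up to a positive factor, it is $i^{(m-b-q)/2}$ applied to the trace-free part of $d^qh$. By \eqref{beta} and Proposition \ref{ladder}, these tensor spherical harmonics form an orthonormal basis of the space of square integrable rank $m$ symmetric fields on $\Sb^{n-1}$. Define
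\begin{equation}\label{Q}
Q_r(g)=\sum_{b=0}^m\sum_{N\ge\e}\sum_{h\in\mathcal B_{b,N}}\sum_{k=0}^Mw_k(1+\lambda_k)^r
\Big|\sum_p\beta_{b+2p+\e}^{1/2}\,\tau_pR_p(k)\,(g,Y_{h,p})_{L^2}\Big|^2 .
\end{equation}
The coefficients are given by \eqref{beta} and \eqref{lam}--\eqref{R}. The inner sum has at most $[m/2]+1$ terms, and $r$ enters only through $(1+\lambda_k)^r$.

\begin{theorem}\label{main}
Let $n\ge3$ and $m\ge0$. For all real $r,s$, all $t>-n/2$ and every $f\in\Sc_{sol}(\R^n;S^m\R^n)$,
\begin{equation}\label{Resh}
\|If\|^2_{H^{(r,s+1/2)}_{t+1/2}(\TS)}=\int_0^\infty\rho^{2t+n-1}(1+\rho^2)^{s-t}\,Q_r(\wh f_\rho)\,d\rho .
\end{equation}
Let $H^{(r,s)}_{t,sol}(\R^n;S^m\R^n)$ be the completion of $\Sc_{sol}(\R^n;S^m\R^n)$ in the norm whose square is the right-hand side. Then $I$ extends to an isometric embedding
\[
I:H^{(r,s)}_{t,sol}(\R^n;S^m\R^n)\to H^{(r,s+1/2)}_{t+1/2}(\TS).
\]
\end{theorem}

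\begin{proof}
The ladders are mutually orthogonal and invariant under $\Delta_\xi$. Proposition \ref{Racah} therefore gives
\begin{equation}\label{QPhi}
Q_r(g)=\|\Phi g\|_r^2 .
\end{equation}
In particular, $Q_r$ is positive definite. By \eqref{slice}, $(\wh{If})_\rho=(2\pi)^{1/2}\Phi\wh f_\rho$. Substitution into \eqref{newnorm} gives \eqref{Resh}, and the last statement follows by density.
\end{proof}

For integer $r\ge0$, these are the spaces and norms of \cite{KS1}. The next theorem describes them for all $r$. Put
\[
W_\alpha(N)=\begin{cases}(N+1)^{2\alpha},&\alpha>-1/2,\\ (N+1)^{-1}\log(N+2),&\alpha=-1/2,\\ (N+1)^{\alpha-1/2},&\alpha<-1/2.\end{cases}
\]
For $h\in\Tc_b$ with components $h_N\in\Tc_{b,N}$, let $[h]_\alpha^2=\sum_NW_\alpha(N)\|h_N\|_{L^2}^2$. Thus $[\,\cdot\,]_\alpha$ is equivalent to the $H^\alpha$-norm for $\alpha>-1/2$ and to the $H^{\alpha/2-1/4}$-norm for $\alpha<-1/2$. The symbol $\asymp$ means a two-sided estimate with constants depending only on $m,n$ and the orders involved.

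\begin{theorem}\label{structure}
Every smooth rank $m$ symmetric field on $\Sb^{n-1}$ has a unique representation
\begin{equation}\label{York}
g=\sum_{b+q+2l=m}i^ld^qh_{b,q},
\end{equation}
where $h_{b,q}\in\Tc_b$ is orthogonal to all $\Tc_{b,N}$ with $N<q$. For every real $r$,
\begin{equation}\label{equiv}
Q_r(g)\asymp\sum_{b,q}[h_{b,q}]^2_{r+q},\qquad\text{whereas}\qquad
\|g\|_{H^r}^2\asymp\sum_{b,q}\|h_{b,q}\|^2_{H^{r+q}} .
\end{equation}
\end{theorem}

Decompositions like \eqref{York} are standard; the content of the theorem is the first equivalence. It settles the comparison with the standard norms \eqref{standard}.

\begin{corollary}\label{orders}
Let $r,r',s$ be real, $t>-n/2$, and let $f$ range over $\Sc_{sol}(\R^n;S^m\R^n)$.

{\rm(1)} The estimate $\|If\|_{H^{(r,s+1/2)}_{t+1/2}}\le C\|f\|_{H^{(r',s)}_t}$ holds if and only if
\[
r'\ge\max\Big(r,\frac r2-\frac14\Big)\quad\text{and}\quad(r,r')\ne\Big(-\frac12,-\frac12\Big).
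\]

{\rm(2)} The estimate $\|f\|_{H^{(r',s)}_t}\le C\|If\|_{H^{(r,s+1/2)}_{t+1/2}}$ holds if and only if
\[
r'\le\max\Big(r,\frac{r-m}2-\frac14\Big).
\]

In particular, the norm of $H^{(r,s)}_{t,sol}(\R^n;S^m\R^n)$ is equivalent to the standard $H^{(r,s)}_t$-norm if and only if $r>-1/2$.
\end{corollary}

\begin{proof}
We may take $\wh f(\rho\omega)=\chi(\rho)g(\omega)$ with $\chi\in C_0^\infty(0,\infty)$ and any smooth $g$. So each estimate is equivalent to the corresponding inequality between $Q_r(g)^{1/2}$ and $\|g\|_{H^{r'}}$, with the same constant. By \eqref{equiv}, we have to compare $(N+1)^{-2q}W_{r+q}(N)$ with $(N+1)^{2r'}$. Up to constant factors, the former quantity is non-increasing in $q$. Both extreme values of $q$ occur for all large $N$: the value $q=0$ with $b\in\{0,1\}$ of the parity of $m$, and the value $q=m$ with $b=0$. They give (1) and (2) respectively.
\end{proof}

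Theorem \ref{structure} rests on the following lemma.

\begin{lemma}\label{asym}
Fix $r,b,\e$ and an integer $D\ge0$. On ladders of type $(b,N)$, uniformly in $N$,
\[
\Big\|\sum_pc_pX^{2p+\e}e_0\Big\|_r^2\asymp\sum_p|c_p|^2\,W_{r+2p+\e}(N),
\]
where $0\le p\le\min(D,M)$ and the constants may depend on $b$ and $D$.
\end{lemma}

\begin{proof}
By \eqref{Xe}, both sides are positive definite forms in $(c_p)$ that depend only on the type of the ladder. It therefore suffices to consider large $N$. Put
\[
\alpha_p=r+2p+\e,\qquad S(\alpha)=\sum_{k=1}^Nk^{\alpha-1/2}.
\]
Then $S(\alpha)$ is of order $1$, $\log N$ or $N^{\alpha+1/2}$ for $\alpha<-\frac12$, $\alpha=-\frac12$ or $\alpha>-\frac12$. Hence $W_\alpha(N)\asymp N^{\alpha-1/2}S(\alpha)$.

\emph{Step 1.} Let $Z=(1+\Delta_\xi)/N$ and $u_p=Z^pe_\e$. We claim that
\begin{equation}\label{step1}
\Big\|\sum_pc_pu_p\Big\|_r^2\asymp N^{r-\e-1/2}\sum_p|c_p|^2S(\alpha_p).
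\end{equation}
By \eqref{spectral}, the matrix of the left-hand side is $G_{pp'}=N^r\sum_kw_kz_k^{r+p+p'}$, where $z_k=(1+\lambda_k)/N$. From \eqref{lam}, \eqref{w} and Stirling's formula,
\[
z_k\asymp k+1,\qquad w_k\asymp N^{-\e-1/2}(k+1)^{\e-1/2}\Big(\frac{k'+1}N\Big)^{2\nu}.
\]
The last factor is bounded, and it is bounded below for $k\le N/4$. Therefore
\[
G_{pp'}\asymp N^{r-\e-1/2}S\Big(\frac{\alpha_p+\alpha_{p'}}2\Big).
\]
Divide the indices into three groups according to the sign of $\alpha_p+\frac12$. The orders of $S$ listed above show that $G_{pp'}/(G_{pp}G_{p'p'})^{1/2}\to0$ as $N\to\infty$ when $p$ and $p'$ lie in different groups. So it is enough to prove the lower bound in \eqref{step1} within each group.

The group $\alpha_p=-\frac12$ has at most one element. For the group $\alpha_p<-\frac12$, keep only the terms $k\le D$ in $N^r\sum_kw_kz_k^r|\sum_pc_pz_k^p|^2$. The corresponding $z_k$ tend to the distinct numbers $4k+2\e+1$, so the Vandermonde matrix is uniformly invertible. This gives the lower bound $cN^{r-\e-1/2}\sum|c_p|^2$. For the group $\alpha_p>-\frac12$, keep the terms $N/8\le k\le N/4$. They contribute at least
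\[
cN^{2r}\cdot\frac1N\sum_{N/8\le k\le N/4}\Big|\sum_pc_pN^p(z_k/N)^p\Big|^2 .
\]
Here $z_k/N=4y(1-y)+O(1/N)$ with $y=k/N$. The matrix of the Riemann sum, in the variables $c_pN^p$, converges to the Gram matrix of the linearly independent functions $(4y(1-y))^p$ on $[\frac18,\frac14]$. This gives the lower bound $c\sum|c_p|^2N^{2r+2p}$ and proves \eqref{step1}.

\emph{Step 2.} We show that $u_p$ may be replaced in \eqref{step1} by $v_p=N^{-p}X^{2p}e_\e$. Write \eqref{comm} as $LX^2=2XLX-X^2L+2X^2-4L+2\Cc$. Since $c_{b,N}=O(N^2)$, induction on $q$, starting from $q=0,1$, gives
\[
LX^qe_0=\ell_{b+q}X^qe_0+\sum_{1\le l\le q/2}O(N^2)X^{q-2l}e_0 .
\]
Hence $Zv_p=-v_{p+1}+\sum_{p'\le p}O(1)v_{p'}$, and so $u_p=(-1)^pv_p+\sum_{p'<p}O(1)v_{p'}$. The inverse relation has the same form. If $\sum c_pv_p=\sum c'_pu_p$, then $|c'_p|\le C\sum_{p'\ge p}|c_{p'}|$, and conversely. As $S(\alpha_p)$ increases with $p$, we get $\sum|c_p|^2S(\alpha_p)\asymp\sum|c'_p|^2S(\alpha_p)$.

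Finally, $X^{2p+\e}e_0=a_0^\e N^pv_p$ and $a_0\asymp N$. The weight of $|c_p|^2$ in the lemma is thus $N^{2\e+2p}N^{r-\e-1/2}S(\alpha_p)\asymp W_{\alpha_p}(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We have $\Phi(i^ld^qh)=X^q\Phi h$. On a ladder, the vectors $X^qe_0$, $0\le q\le N$, are obtained from the $e_q$ by an invertible triangular transformation preserving parity. This proves the existence and uniqueness of \eqref{York} in each eigenspace of $\Cc$. For finite sums of harmonics, the first equivalence in \eqref{equiv} follows from \eqref{QPhi} by summing Lemma \ref{asym} over the ladders. The second follows from the first one with $r=0$, because $Q_0(g)\asymp\|g\|^2_{L^2}$ by \eqref{beta} and $1+c_{b,N}\asymp(N+1)^2$. The second equivalence for large $r$ shows that the series for $h_{b,q}$ converge in $C^\infty$ when $g$ is smooth. The general case follows by passing to the limit.
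\end{proof}

\section{Best constants}

For $r>-1/2$, consider the quantity
\begin{equation}\label{symbol}
\int_{\Sb^{n-2}}|\xi_1|^{2r}\,|\langle F,\xi^m\rangle|^2\,d\sigma(\xi)\qquad(F\in S^m\R^{n-1},\ |F|=1).
\end{equation}
Let $\kappa(r)$ be its minimum if $r\ge0$ and its maximum if $r<0$. For example,
\[
\kappa(r)=\frac{\Gamma(r+\frac12)\,\Gamma(\frac{n-1}2)}{2^m\sqrt\pi\,\Gamma(r+m+\frac{n-1}2)}\qquad\text{for }m=0,1 .
\]

\begin{theorem}\label{best}
Let $n\ge3$, $m\ge0$, $s\in\R$ and $t>-n/2$. For all $f\in\Sc_{sol}(\R^n;S^m\R^n)$,
\begin{align}
\|If\|^2_{H^{(r,s+1/2)}_{t+1/2}(\TS)}&\ge\kappa(r)\|f\|^2_{H^{(r,s)}_t}&&(0\le r\le1),\label{lower}\\
\|If\|^2_{H^{(r,s+1/2)}_{t+1/2}(\TS)}&\le\kappa(r)\|f\|^2_{H^{(r,s)}_t}&&(-1/2<r<0).\label{upper}
\end{align}
The constant is the best possible in both cases. The endpoint $r=1$ cannot be increased: for $m=0$, inequality \eqref{lower} is false for every $r\in(1,7/6)$.
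\end{theorem}

By Corollary \ref{orders}, no inequality of the form \eqref{upper} holds for $r\le-1/2$.

The proof compares a ladder with a model in $L^2(\Sb^{n-2},\sigma)$. Write $u=\xi_1$. Let $H\ne0$ be a homogeneous harmonic polynomial of degree $b$ in $\xi_2,\dots,\xi_{n-1}$; it exists exactly when $\Tc_b\ne0$. Multiply $H$ by the Gegenbauer polynomials in $u$ for the weight $(1-u^2)^{\nu-1/2}$, normalize, and attach the signs $(-1)^{[q/2]}$. We obtain orthonormal spherical harmonics $\tilde e_q$ of degrees $b+q$, $q\ge0$. The Gegenbauer recurrence gives
\begin{equation}\label{U}
u^2\tilde e_q=-\gamma_q\gamma_{q+1}\tilde e_{q+2}+(\gamma_q^2+\gamma_{q-1}^2)\tilde e_q-\gamma_{q-2}\gamma_{q-1}\tilde e_{q-2}.
\end{equation}
Let $U$ be the section $0\le q\le N$ of this matrix. Let $T$ be the matrix of $(1+\Delta_\xi)/K$ on a ladder of type $(b,N)$, where $K=1+c_{b,N}$. Both matrices have their spectra in $(0,1]$.

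\begin{lemma}\label{Hardy}
For every ladder there is $\theta\in[0,1]$ such that $T\ge\theta U+\dfrac{1-\theta}{n-1}$.
\end{lemma}

\begin{proof}
If $N=0$, then $T=(1+\ell_b)/(1+2\ell_b)\ge\frac12$ and we take $\theta=0$. Let $N\ge1$ and
\[
E=\Delta_\xi-\ell_b-(\mu_N-\nu-1)U .
\]
The main step is the inequality
\begin{equation}\label{E}
(Ec,c)\ge\frac12\sum_{q\ge1}|c_q|^2\qquad(c\in\mathbb C^{N+1}).
\end{equation}
From \eqref{aq}, \eqref{Jacobi} and \eqref{U}, we compute $E_{00}=\frac12$ and
\begin{align*}
E_{qq}&=\frac12+\frac{t_q}2\Big(1+\frac{\nu(\nu+1)}{(q+\nu)^2-1}\Big)\ge\frac{1+t_q}2&&(1\le q\le N),\\
E_{q,q+2}&=\gamma_q\gamma_{q+1}\big(q(q+2\nu+2)+\zeta_q\big)&&(0\le q\le N-2),
\end{align*}
where
\[
\zeta_q=\frac12\big(\sqrt{\mu_N-\mu_q}-\sqrt{\mu_N-\mu_{q+1}}\big)^2
\le\frac{(q+\nu+1)^2}{2(\mu_N-\mu_{q+1})}\le\frac{q+\nu+1}{4(N-q-1)} .
\]
For $q\ge1$,
\[
\frac{16\gamma_q^2\gamma_{q+1}^2\,q^2(q+2\nu+2)^2}{t_qt_{q+2}}
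=\frac{\mu_q}{(q+\nu)(q+\nu+1)}\cdot\frac{\mu_{q+1}}{(q+\nu+1)(q+\nu+2)}\le1 .
\]
Also $\gamma_0\gamma_1\le1/(\nu+1)$. Consequently,
\[
0\le E_{02}\le\frac1{4(N-1)},\qquad
0\le E_{q,q+2}\le\frac{1+\eta_q}4\sqrt{t_qt_{q+2}}\quad(1\le q\le N-2),
\]
with $\eta_q=1/(4q(N-q-1))$.

We now argue as in the proof of a discrete Hardy inequality. The sequence $\chi_q=(q+1)(N+2-q)$ is non-negative for $-1\le q\le N+2$ and satisfies $\chi_{q-2}+\chi_{q+2}=2\chi_q-8$. Moreover, $\eta_q\chi_q\le2$ and $\eta_q\chi_{q+2}\le2$ for $1\le q\le N-2$. Put $y_q=\sqrt{t_q}\,|c_q|$ and use
$2y_qy_{q+2}\le\frac{\chi_{q+2}}{\chi_q}y_q^2+\frac{\chi_q}{\chi_{q+2}}y_{q+2}^2$. This gives
\[
2\sum_{q=1}^{N-2}E_{q,q+2}|c_qc_{q+2}|\le\sum_{q=1}^N\frac{\chi_{q-2}+\chi_{q+2}+4}{4\chi_q}\,y_q^2=\sum_{q=1}^N\Big(\frac12-\frac1{\chi_q}\Big)t_q|c_q|^2 .
\]
If $N\ge2$, the remaining term satisfies $2E_{02}|c_0c_2|\le\frac12|c_0|^2+2E_{02}^2|c_2|^2$, and $2E_{02}^2\le\frac4{3N}\le t_2/\chi_2$. Together with the bounds for the diagonal entries, this proves \eqref{E}.

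Take $\theta=(\mu_N-\nu-1)/K$. Then $\theta\in[0,1]$ and $(1-\theta)K=2+2\ell_b+\nu$. Since $E\ge0$, we have $T\ge\theta U+(1+\ell_b)/K$. It remains to check that $(n-1)(1+\ell_b)\ge2+2\ell_b+\nu$, that is, $(n-3)(\ell_b+\frac12)\ge b$. This holds if $n\ge4$ or $b=0$.

The only case left is $n=3$, $b=1$. Put $c_*=c_{1,N}=c_{0,N+1}$. The coefficients $\gamma_q,a_q$ of type $(1,N)$ coincide with $\gamma_{q+1},a_{q+1}$ of type $(0,N+1)$ for $q\ge0$. For the latter type, $E=\Delta_\xi-(c_*-1)U$ and $a_0^2-(c_*-1)\gamma_0^2=\frac12$. Hence the matrix $\Delta_\xi-(c_*-1)U$ of type $(1,N)$ is obtained from this $E$ by deleting the row and column of index $0$ and subtracting $\frac12$ from the first remaining diagonal entry. It is non-negative by \eqref{E}. This is the assertion with $\theta=(c_*-1)/(c_*+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{best}]
As in Corollary \ref{orders}, we have to compare $Q_r(g)$ with $\|g\|_{H^r}^2$, and this can be done on each ladder separately. Let $\|g\|_{L^2}=1$ and $\Phi g=\sum c_qe_q$. Put $P=\sum c_q\tilde e_q$. Then $P=\langle F,\xi^m\rangle$ on $\Sb^{n-2}$, where $|F|=1$ by \eqref{beta}, and
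\[
Q_r(g)/\|g\|^2_{H^r}=(T^rc,c).
\]

\emph{The inequalities.} Let $\psi(\lambda)$ be one of the functions $\lambda^r$ with $0\le r\le1$, $-\lambda^r$ with $-\frac12<r<0$, or $-(\lambda+z)^{-1}$ with $z>0$. They are operator monotone and operator concave on $(0,\infty)$ \cite[Chapter V]{Bh}. Lemma \ref{Hardy} therefore gives $\psi(T)\ge\theta\psi(U)+(1-\theta)\psi(\frac1{n-1})$. By Davis' inequality \cite{Da}, an operator concave function of a compression dominates the compression of that function. We apply this to multiplication by $u^2+\delta$ and let $\delta\downarrow0$. The result is
\begin{equation}\label{Jensen}
(\psi(T)c,c)\ge\theta\int\psi(u^2)|P|^2d\sigma+(1-\theta)\,\psi\Big(\frac1{n-1}\Big)\int|P|^2d\sigma .
\end{equation}
Let $0\le r\le1$. By rotation invariance, $\kappa(r)\le\int|\langle v,\xi\rangle|^{2r}|P(\xi)|^2d\sigma(\xi)$ for every unit vector $v\in\R^{n-1}$. Averaging over $v$ and using Jensen's inequality, we get $\kappa(r)\le(n-1)^{-r}\int|P|^2d\sigma$. Hence \eqref{Jensen} yields $(T^rc,c)\ge\kappa(r)$. For $-\frac12<r<0$, the same argument with $\psi=-\lambda^r$ yields $(T^rc,c)\le\kappa(r)$.

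\emph{Sharpness.} As $H$ runs through orthogonal bases of harmonic polynomials, the $\tilde e_q$ form an orthonormal basis of $L^2(\Sb^{n-2})$. The forms \eqref{symbol} and $|F|^2$ are block diagonal, with one block for each $H$. So $\kappa(r)$ is attained at some $P=\sum c_q\tilde e_q$ belonging to one block. Fix these $b$ and $c$, and let $N\to\infty$. Since $a_q^2/K\to\gamma_q^2$, the entries of the band matrix $T$ tend to those of \eqref{U}. Therefore
\[
(\psi(T)c,c)\to\int\psi(u^2)|P|^2d\sigma
\]
for polynomials $\psi$, and then for all $\psi\in C[0,1]$. This covers $\psi=\lambda^r$ with $r\ge0$. If $r<0$, choose $r_1\in(-\frac12,r)$. Then $0\le\lambda^r-\min(\lambda^r,\delta^r)\le\delta^{r-r_1}\lambda^{r_1}$ for $\delta>0$, and $(T^{r_1}c,c)$ is bounded in $N$ by Corollary \ref{orders}. Letting $\delta\downarrow0$, we again get $(T^rc,c)\to\kappa(r)$.

\emph{Failure for $r>1$.} Let $m=0$, so that $b=0$, $c=(1,0,\dots,0)$ and $P=1$. For $1<r<2$, the function $\lambda^r$ is a positive multiple of $\int_0^\infty\psi_z(\lambda)z^{r-2}dz$, where
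\[
\psi_z(\lambda)=\frac{\lambda^2}{\lambda+z}=\lambda-z+\frac{z^2}{\lambda+z}.
\]
So $(T^rc,c)-\kappa(r)$ has the sign of $\int_0^\infty J(z)z^{r-2}dz$, where
\begin{gather*}
J(z)=(\psi_z(T)c,c)-\int\psi_z(u^2)\,d\sigma=\frac{n-2}{(n-1)K}-z^2G(z),\\
G(z)=\int\frac{d\sigma}{u^2+z}-\big((T+z)^{-1}c,c\big).
\end{gather*}
By \eqref{Jensen} and Jensen's inequality, $G\ge0$. Since $K\ge N^2$ and $0\le\psi_z\le1/z$ on $[0,1]$, we have $J(z)\le\min(N^{-2},z^{-1})$. Next, $\int(u^2+z)^{-1}d\sigma\ge C^{-1}z^{-1/2}$ for $z\le1$, while $(T^{-1}c,c)\le CN^{1/2}$ by Lemma \ref{asym}. Hence $G(z)\ge(2C)^{-1}z^{-1/2}$ for $z\le\delta/N$, with a small fixed $\delta>0$. It follows that
\[
\int_0^\infty J(z)z^{r-2}dz\le C_1N^{2r-4}-C_2N^{-r-1/2},\qquad C_1,C_2>0 .
\]
If $r<7/6$, the right-hand side is negative for large $N$.
\end{proof}

For $m=0$, the best constants in the inequalities opposite to \eqref{lower} and \eqref{upper} are equal to $1$. This follows from \eqref{leC}, with equality for radial functions. In general, the best constants are the infimum and supremum over $(b,N)$ of the eigenvalues of the explicit matrices in \eqref{Q}, divided by $(1+c_{b,N})^r$. We have no simpler expression for the best stability constant when $r>1$.

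\section{Reshetnyak formulas of integer order}

We return to the operators of Theorem \ref{KS}. They are constructed in \cite{KS1} as follows. The function $(1+\Delta_\xi)^r\Phi g$ is expanded by repeated use of the identity
\begin{equation}\label{rec}
\Delta_\xi\Phi g=-\Phi(d^2g)+\ell_m\Phi g-m(m-1)\Phi(jg)
\end{equation}
for fields of all ranks. The terms containing exactly $l$ factors $d^2$ are collected and paired with $\Phi g$. This defines an operator $\tilde A^{(m,r,l)}$, and $A^{(m,r,l)}$ is its self-adjoint part. All such terms have to be kept for Theorem \ref{KS} to hold. The restriction $l\le|k|$ printed in \cite[(5.34), (5.39)]{KS1} must be dropped, since already the polynomial $P^{(2,0)}$ there contains $jd^2$.

Conjecture 6.1 of \cite{KS1}, verified there for $m\le2$, asserts that
\[
D^{(m)}=-\sum_{p=0}^{[m/2]}\frac{2^{-2p}}{p!\,(p+1)!\,(m-2p)!}\,i^pj^{p+1}d^2
\]
is self-adjoint and non-negative. By \cite[(6.14), (6.15)]{KS1}, this operator is a positive multiple of $\tilde A^{(m,1,1)}$.

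Let $S_{r,l}$ be the coefficient of $z^l$ in $(1+L-zX^2)^r$, and let $\Phi^*$ be the adjoint of $\Phi$ on rank $m$ fields.

\begin{theorem}\label{sign}
Let $n\ge3$, $m\ge0$, and let $0\le l\le r$ be integers. Then
\begin{equation}\label{A}
\tilde A^{(m,r,l)}=A^{(m,r,l)}=\Phi^*S_{r,l}\Phi .
\end{equation}
This operator is non-negative if and only if $m\le1$ or $l\in\{0,r\}$. For $r\ge1$, the kernel of $A^{(m,r,r)}$ is the space of Killing tensor fields, $dg=0$. In particular, $D^{(m)}$ is self-adjoint and non-negative for every $m$.
\end{theorem}

The theorem corrects two assertions of \cite{KS1}: the operator $\tilde A^{(2,2,1)}$ is self-adjoint, and $A^{(m,r,r)}$ is not strictly positive for $r\ge1$.

\begin{proof}
By \eqref{dict}, the first term on the right-hand side of \eqref{rec} is $-X^2\Phi g$, and the other two add up to $L\Phi g$. Counting factors $d^2$ thus amounts to counting factors $X^2$. Since $S_{r,l}$ is symmetric, \eqref{A} follows.

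We have $S_{r,0}=(1+L)^r>0$ and $(A^{(m,r,r)}g,g)=\|X^r\Phi g\|_0^2$. As $X$ is skew-symmetric, $X^r\Phi g=0$ is equivalent to $X\Phi g=0$ for $r\ge1$, that is, to $dg=0$.

Let $m\le1$. The range of $\Phi$ meets each ladder in at most a line, spanned by one of the $e_q$. In the basis $(-1)^{[q/2]}e_q$, the matrices of $1+L$ and $-X^2$ have non-negative entries. Hence the diagonal entries of $S_{r,l}$ are non-negative, and $A^{(m,r,l)}\ge0$.

Now let $m\ge2$ and $0<l<r$. Take $b\in\{0,1\}$ of the parity of $m$, and a ladder of type $(b,2)$. The plane spanned by $e_0,e_2$ lies in the range of $\Phi$ and is invariant under $L$ and $X^2$. We show that $S_{r,l}$ has negative determinant on this plane. There
\[
1+L=\operatorname{diag}(\alpha,\beta),\quad 0<\alpha<\beta,\qquad -X^2=vv^{\top},\quad v=(a_0,-a_1)^{\top},\quad a_0a_1\ne0 .
\]
With $G=(1-z(1+L))^{-1}$, the matrix $S_{r,l}$ is the coefficient of $z^{r-l}$ in
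\[
(Gvv^\top)^lG=(v^\top Gv)^{l-1}Gvv^\top G .
\]
Let $H(k)$ be the coefficient of $z^{r-l}$ in $(1-\alpha z)^{k-l-1}(1-\beta z)^{-k}$. Put $\pi_k=\binom{l-1}ka_0^{2(l-1-k)}a_1^{2k}$ for $0\le k<l$, and $\pi_k=0$ otherwise. Then
\[
S_{r,l}=\begin{pmatrix}a_0^2J_0&-a_0a_1J_1\\-a_0a_1J_1&a_1^2J_2\end{pmatrix},\qquad J_p=\sum_k\pi_kH(k+p).
\]

By the generating function of the Meixner polynomials \cite[Section 9.10]{KLS}, $H(k)$ is a positive multiple of $M_{r-l}(-k;l+1,\alpha/\beta)$. These polynomials are orthogonal with respect to a positive measure on $\{0,1,2,\dots\}$, so their zeros are positive. Thus $H$ is a non-constant polynomial with only negative zeros, and $H(0)>0$. It follows that $H(k+1)/H(k)$ is strictly decreasing for $k\ge0$. By the Cauchy--Binet formula,
\[
J_0J_2-J_1^2=\sum_{0\le k<p\le l}(\pi_k\pi_{p-1}-\pi_{k-1}\pi_p)\big(H(k)H(p+1)-H(k+1)H(p)\big).
\]
In every term the second factor is negative. The first factor is non-negative because $(\pi_k)$ is log-concave, and it is positive for $(k,p)=(0,1)$. Hence the determinant is negative, and $A^{(m,r,l)}$ has a negative eigenvalue.
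\end{proof}

\end{document}
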